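\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
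\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Yang-Baxter Cohomology of Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformations of a solution of the Yang-Baxter equation are governed by its Yang-Baxter cohomology. We compute this cohomology in all dimensions for the R-matrix of $U_q(\fg)$ on any nontrivial finite dimensional type 1 module $V$, where $\fg$ is a simple Lie algebra and $q$ is not a root of unity. The answer depends only on the exponents of $\fg$ and on the dimension of the algebra of intertwiners of $V$. When $V$ is multiplicity free, we deduce that the scheme of all Yang-Baxter operators on $V$ is smooth at this R-matrix, and that every nearby solution is obtained by changing $q$, rescaling, twisting by a torus and changing the basis. In particular, the multiparameter R-matrices of each simple module are dense in an irreducible component of that scheme. We also determine the second Yang-Baxter Hochschild cohomology group of finite dimensional $U_q(\fg)$-module algebras in terms of equivariant Hochschild cohomology.
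\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Solutions of the Yang-Baxter equation (YBE) produce representations of braid groups and invariants of links \cite{Tur}. The solutions behind the Jones polynomial and its generalizations are the R-matrices of the Drinfeld-Jimbo quantum groups $U_q(\fg)$. Such an R-matrix can be deformed by changing $q$, by rescaling, and by the Cartan twists of Reshetikhin \cite{Res}. A basic question is whether it has any other deformations. The question concerns arbitrary solutions of the YBE, with no symmetry imposed on the deformed operator.

The algebraic tool for such questions is Yang-Baxter (YB) cohomology. Following a problem of Freyd and Yetter \cite{FY}, Eisermann introduced it in order to classify deformations of the operators defined by racks \cite{Eis1,Eis2}. For the operators on $\C\oplus\fg$ defined by a Lie bracket, its second group was studied in \cite{Zap}. Saito and Zappala combined YB cohomology with Hochschild cohomology into Yang-Baxter Hochschild (YBH) cohomology, whose second group classifies infinitesimal deformations of braided algebras \cite{SZ,SZbc}. They also used YB cohomology to construct invariants of knots and surface braids \cite{SZknot,SZsurf}. These constructions take cohomology classes as their input.

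For the R-matrices of quantum groups, these classes have been known only in special cases. All solutions of the YBE on a $2$-dimensional space were listed by Hietarinta \cite{Hie}. Fr{\o}nsdal and Galindo \cite{FG} found the first order deformations of the multiparameter R-matrices of $\mathfrak{gl}_N$ in the vector representation, and theirs is the closest earlier result to ours. Fr{\o}nsdal \cite{Fr} studied deformations of universal R-matrices that have a prescribed form. Cocycle deformations of the Kauffman bracket R-matrix were constructed in \cite{CCES}, where the resulting invariants turned out to be evaluations of the Jones polynomial. To our knowledge, the second cohomology group has not been determined for general modules, even for $\mathfrak{sl}_2$, and the full cohomology has not been determined for any nontrivial module.

In this paper we compute the cohomology for all simple Lie algebras, all modules and all dimensions. Let $\fg$ have rank $r$ and exponents $m_1,\ldots,m_r$, and suppose that $q\in\C^\times$ is not a root of unity. Let $V$ be a nontrivial finite dimensional type 1 module, and put $e=\dim\End_{U_q(\fg)}(V)$. Our main result, Theorem~\ref{thm:main}, is the formula
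$$
\sum_{n\ge0}\dim H^n_{\rm YB}(V,V)\,t^n=\frac{(1+t)^r}{(1-et)\prod_{i=1}^r(1-t^{2m_i})}.
$$
Thus all nontrivial simple modules of $U_q(\fg)$ have the same Betti numbers. For the R-matrix of any colored Jones polynomial, the $n$-th group has dimension $n+1$. Explicit cocycles in dimensions $1$ and $2$ are given in Theorem~\ref{thm:H2}. Theorem~\ref{thm:rigid} then answers the question above for multiplicity free modules: the scheme of all solutions of the YBE is smooth at the R-matrix, and the known deformations fill a neighborhood of it. For a simple module it follows that the braid group representations can be deformed in this way only through $q$ and a scalar, Corollary~\ref{cor:braid}. Finally, Theorem~\ref{thm:YBH} determines the second YBH cohomology group of $U_q(\fg)$-module algebras.

The proof realizes the YB chain complex as a quotient of a differential graded algebra in which the two $L$-operators of \cite{FRT} become homotopic. The quantum group is then forced to act trivially on homology, and the three factors of the formula can be separated one at a time. Several steps have antecedents. Differential graded algebras of this kind were used for racks by Clauwens \cite{Cl}, and for set-theoretic solutions by Farinati and Garc\'ia Galofre \cite{FGG}. Lemma~\ref{lem:shift} is analogous to the computation of Betti numbers of racks by Etingof and Gra\~na \cite{EG}, and to the vanishing of Leibniz homology of semisimple Lie algebras \cite{Pir}. Lemma~\ref{lem:EM} is an Eilenberg-Moore argument of the type found in \cite{DGI,Ben}. The exponents enter through Drupieski's computation of the cohomology ring of $U_q(\fg)$ for generic $q$ \cite{Dru}.

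Section~\ref{sec:prelim} reviews the two cohomology theories and the facts on quantum groups that we need. The differential graded algebra is constructed in Section~\ref{sec:dga}, and the main theorem is proved in Section~\ref{sec:main}. Applications to deformations of R-matrices and of braided algebras are given in Sections~\ref{sec:deform} and \ref{sec:YBH}, respectively. Two proofs on the cohomology of the quantum group itself are placed in the appendices.

We work over $\C$ unless otherwise stated. The identity map is denoted by $\one$, the transposition by $\tau$, and a comultiplication by $\Delta(u)=u^{(1)}\otimes u^{(2)}$. A module over an augmented algebra is called trivial if the algebra acts through its augmentation $\epsilon$.

\section{Yang-Baxter cohomology and quantum groups}\label{sec:prelim}

In this section we fix the definitions, and introduce a subalgebra of the quantum group over which our computations take place.

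\subsection{Yang-Baxter and Yang-Baxter Hochschild cohomology}

For $R\in GL(V\otimes V)$, let $R_i$ denote $R$ acting on the factors $i$ and $i+1$ of a tensor power of $V$. We call $R$ a YB operator if $R_1R_2R_1=R_2R_1R_2$. On $V^{\otimes(n+1)}$ we put
$$
a_i=R_1R_2\cdots R_{i-1},\qquad b_i=R_nR_{n-1}\cdots R_i\qquad(1\le i\le n+1),
$$
so that $a_1=b_{n+1}=\one$.

\begin{definition}[\cite{Eis1,Eis2}]
The YB cohomology $H^*_{\rm YB}(V,V)$ of $R$ is the cohomology of the complex $C^n_{\rm YB}(V,V)=\End(V^{\otimes n})$, $n\geq0$, with differential
\begin{equation}\label{eqn:diff}
\partial f=\sum_{i=1}^{n+1}(-1)^{i-1}\big[a_i^{-1}(\one\otimes f)a_i-b_i^{-1}(f\otimes\one)b_i\big].
\end{equation}
\end{definition}

The differential vanishes on $C^0_{\rm YB}=\C$. Hence the convention $C^0_{\rm YB}=0$ of \cite{SZ} gives the same groups in positive dimensions.

\begin{remark}\label{rmk:garside}
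Let $w_n$ be the operator of the positive half twist on $V^{\otimes n}$. We have $w_{n+1}R_j=R_{n+1-j}w_{n+1}$ and $w_{n+1}=b_1(\one\otimes w_n)=a_{n+1}(w_n\otimes\one)$. With $\phi=w_nf$, this gives
$$
w_{n+1}\partial f=\sum_{i=1}^{n+1}(-1)^{i-1}\big[R_{n+1-i}\cdots R_1(\one\otimes\phi)a_i-R_{n+2-i}\cdots R_n(\phi\otimes\one)b_i\big].
$$
For $n=1,2$ these are the differentials $\delta^1_{\rm YB}$ and $-\delta^2_{\rm YB}$ of \cite{SZ}. In Sections~\ref{sec:deform} and \ref{sec:YBH} we use this form. Thus $Z^2_{\rm YB}(V,V)$ consists of the $\phi$ for which $R+\hbar\phi$ satisfies the YBE modulo $\hbar^2$, and the coboundaries are $\delta^1_{\rm YB}(f)=[R,f\otimes\one+\one\otimes f]$.
\end{remark}

A braided algebra \cite{Baez,SZ} is an associative algebra $(V,\mu)$ with a YB operator $R$ such that
$$
(\one\otimes\mu)R_1R_2=R(\mu\otimes\one),\qquad(\mu\otimes\one)R_2R_1=R(\one\otimes\mu).
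$$
These are called the YI and IY conditions. A YBH $2$-cocycle is a pair $(\phi,\psi)$ such that $R+\hbar\phi$ and $\mu+\hbar\psi$ define a braided algebra modulo $\hbar^2$. The coboundary of $f\in\End(V)$ is $(\delta^1_{\rm YB}(f),\delta^1_{\rm H}(f))$, where $\delta^1_{\rm H}(f)=\mu(f\otimes\one+\one\otimes f)-f\mu$. The kernel of this coboundary map is $H^1_{\rm YBH}(V,V)$, and its cokernel in the space of $2$-cocycles is $H^2_{\rm YBH}(V,V)$, see \cite[Section~3]{SZ}.

\subsection{Brief overview of quantum groups}\label{sec:qg}

We refer to \cite{CP,Jan,Lus} for the material of this subsection. Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, simple roots $\alpha_1,\ldots,\alpha_r$, root lattice $Q$, positive cone $Q_+$, and half sum of positive roots $\rho$. Short roots have square length $2$. Choose a positive integer $\ell$ with $\ell(\lambda,\nu)\in\mathbb Z$ for all weights $\lambda,\nu$. Fix $v\in\C^\times$ that is not a root of unity, and write $q=v^\ell$ and $q^{(\lambda,\nu)}=v^{\ell(\lambda,\nu)}$. The finite dimensional type 1 modules of $U_q(\fg)$ are completely reducible, and the simple ones have the classical characters.

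For the rest of the paper, $V=\bigoplus_\lambda V_\lambda$ is a nontrivial module of this kind, with action $\pi$. Every $E_i$ and $F_i$ acts on it by a nonzero operator. Hence the lattice $\Lambda$ generated by the weights of $V$ contains $Q$. Let $U\supset U_q(\fg)$ be the quantum group with generators $E_i$, $F_i$ and $K_\lambda$, $\lambda\in\Lambda$. The element $K_\lambda$ acts on vectors of weight $\nu$ by $q^{(\lambda,\nu)}$. With $K_i=K_{\alpha_i}$, we take
$$
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,\quad\Delta(K_\lambda)=K_\lambda\otimes K_\lambda.
$$
The adjoint action is $\ad(u)x=u^{(1)}xS(u^{(2)})$. The subalgebras generated by the $E_i$ and by the $F_i$ are $U^+$ and $U^-$, and subscripts denote their weight spaces.

The universal R-matrix has the form $\cR=\kappa\sum_{\beta\in Q_+}\Theta_\beta$. Here $\kappa$ acts on a pair of weights $\lambda,\nu$ by $q^{(\lambda,\nu)}$, the element $\Theta_\beta$ lies in $U^+_\beta\otimes U^-_{-\beta}$, $\Theta_0=1$, and $\Theta_{\alpha_i}$ is a nonzero multiple of $E_i\otimes F_i$. It satisfies
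\begin{equation}\label{eqn:qt}
\cR\Delta(u)=\Delta^{\rm op}(u)\cR,\quad(\Delta\otimes\one)\cR=\cR_{13}\cR_{23},\quad(\one\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\end{equation}
The YB operator studied in this paper is $R=\tau\circ(\pi\otimes\pi)(\cR)$.

The $L$-operators are the invertible matrices
$$
L^+=(\pi\otimes\one)(\cR_{21}^{-1}),\qquad L^-=(\pi\otimes\one)(\cR)
$$
in $\End(V)\otimes U$, where $\kappa$ is read as $\one\otimes K_\lambda$ on $V_\lambda$. Their blocks from $V_\nu$ to $V_\lambda$ are as follows:
\begin{equation}\label{eqn:blocks}
((L^+)^{-1})_{\lambda\nu}\text{ has entries in }K_\lambda U^+_{\nu-\lambda},\qquad L^-_{\lambda\nu}\text{ has entries in }K_\lambda U^-_{\nu-\lambda},
\end{equation}
and both blocks equal $\one\otimes K_\lambda$ when $\nu=\lambda$. In particular, $L^+$ and $L^-$ are triangular in opposite directions.

\subsection{The even subalgebra}

The algebra $U$ is graded by $\Lambda/2\Lambda$, where $K_\lambda$, $E_i$, $F_i$ have degrees $\lambda$, $\alpha_i$, $0$. We call this degree the parity. Let $A$ be the subalgebra of parity zero, and let $I=A\cap\ker\epsilon$. Multiplication gives a linear isomorphism $A^+\otimes A^0\otimes A^-\cong A$, where $A^+$ is generated by the $\bar E_i=E_iK_i^{-1}$, $A^0$ is spanned by the $K_{2\lambda}$, and $A^-=U^-$. From the formulas on generators, the adjoint action preserves parity, and $u^{(2)}$ has the same parity as $u$. Therefore
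$$
\ad(U)A\subset A,\qquad\Delta(A)\subset U\otimes A,\qquad\text{and also}\qquad\Delta(A^-)\subset U\otimes A^-.
$$

We have $K_\lambda U^+_{\eta-\lambda}=A^+_{\eta-\lambda}K_\eta$. Hence, for an element $p$ of any algebra containing $U$, \eqref{eqn:blocks} shows that the $(\lambda,\nu)$ block of $(L^+)^{-1}pL^-$ is a sum over $\eta$ of matrices with entries in
\begin{equation}\label{eqn:sandwich}
A^+_{\eta-\lambda}\,K_\eta\,p\,K_\eta\,A^-_{\nu-\eta},
\end{equation}
and that the term with $\lambda=\eta=\nu$ is $\one\otimes K_\eta pK_\eta$. In particular $(L^+)^{-1}L^-$ has entries in $A$. The same holds when $V$ is replaced by any finite dimensional module with weights in $\Lambda$.

\begin{lemma}\label{lem:center}
For each nontrivial finite dimensional simple module with weights in $\Lambda$, there is an element of $I$ that is central in $U$ and acts on this module by a nonzero scalar.
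\end{lemma}

\begin{proof}
Let $W$ be a finite dimensional module with weights in $\Lambda$. The quantum trace of $\cR_{21}\cR$ over $W$ in the first factor is a central element $z_W$, and it acts on the simple module of highest weight $\lambda$ by $\sum_\nu(\dim W_\nu)q^{2(\nu,\lambda+\rho)}$, see \cite{Dr} and \cite[Chapter~6]{Jan}. By \eqref{eqn:sandwich}, $z_W\in A$. The characters of the modules $W$ separate the Weyl group orbits on the torus $\Hom(\Lambda,\C^\times)$. Since $v$ is not a root of unity, the points $q^{2(\cdot,\lambda+\rho)}$ and $q^{2(\cdot,\rho)}$ lie in different orbits when $\lambda\ne0$. Hence some $z_W-\epsilon(z_W)$ has the required property.
\end{proof}

For an augmented algebra $B$, write $H^*(B)=\Ext^*_B(\C,\C)$. We use the standard fact that inner automorphisms of $B$ act as the identity on $\Tor^B_*(\C,\C)$ and on its dual $H^*(B)$.

\begin{lemma}\label{lem:HA}
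Restriction gives algebra isomorphisms $H^*(A)\cong H^*(U)\cong H^*(U_q(\fg))$. Moreover $H^1(A)=0$, that is, $I=I^2$.
\end{lemma}

\begin{proof}
The algebra $U$ is a crossed product of $A$ with the finite group $\Lambda/2\Lambda$. Thus $H^*(U)$ is the subalgebra of $H^*(A)$ fixed by conjugation by all $K_\lambda$. The space $\Tor^A_*(\C,\C)$ is graded by weights. Conjugation by $K_{2\lambda}\in A$ is the identity on it, and acts in weight $\gamma$ by $q^{2(\lambda,\gamma)}$. So only the weight zero occurs, and every $K_\lambda$ acts trivially. The same argument applies to $U_q(\fg)\subset U$, with the finite group $\Lambda/Q$.

Let $\xi:U\to\C$ satisfy $\xi(xy)=\xi(x)\epsilon(y)+\epsilon(x)\xi(y)$. The relation $K_iE_i=q^{(\alpha_i,\alpha_i)}E_iK_i$ gives $\xi(E_i)=0$, and similarly $\xi(F_i)=0$. The relation for $[E_i,F_i]$ gives $0=\xi(K_i-K_i^{-1})=2\xi(K_i)$. Since $\xi(K_\lambda)$ is additive in $\lambda$, we get $\xi=0$. Hence $(I/I^2)^*=H^1(A)=H^1(U)=0$.
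\end{proof}

\section{A differential graded algebra for the Yang-Baxter complex}\label{sec:dga}

In this section we adjoin to the quantum group a homotopy between $L^+$ and $L^-$. The main result is Proposition~\ref{pro:model}, which recovers the YB complex from the resulting algebra.

\subsection{The construction}

Let $N=\End(V)^*$, with the action $(u\triangleright x)(f)=x\big(\pi(Su^{(1)})f\pi(u^{(2)})\big)$. By complete reducibility, its space of invariants $N^U$ has dimension
$$
e=\dim\End_U(V).
$$
For an algebra $B\supset U$, a matrix $G\in\End(V)\otimes B$ is the same as a linear map $N\to B$, $x\mapsto(x\otimes\one)(G)$. By the antipode condition, this map intertwines $\triangleright$ and $\ad$ if and only if $G$ commutes with $(\pi\otimes\one)\Delta(u)$ for all $u\in U$. By \eqref{eqn:qt}, the matrix $\one-(L^+)^{-1}L^-$ has this property. Let $d:N\to A$ be the corresponding equivariant map.

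Let $\widetilde P=T(N)\rtimes U$ be the smash product of the tensor algebra of $N$ with $U$. For $x\in T(N)$ and $u\in U$ we have
\begin{equation}\label{eqn:smash}
ux=(u^{(1)}\triangleright x)\,u^{(2)},\qquad xu=u^{(2)}\,(S^{-1}(u^{(1)})\triangleright x).
\end{equation}
Place $U$ in degree $0$ and $N$ in degree $1$. Since $d:N\to U$ is equivariant, it extends to a graded derivation of $\widetilde P$ of degree $-1$ that vanishes on $U$. The derivation $d^2$ vanishes on generators, so $d^2=0$. Give $N$ parity zero. Then \eqref{eqn:smash} and $d$ respect parity.

\begin{definition}
We denote by $P$ the differential graded subalgebra of $\widetilde P$ of parity zero.
\end{definition}

By \eqref{eqn:smash}, multiplication identifies $P_n$ with $N^{\otimes n}\otimes A$, and also with $A\otimes N^{\otimes n}$. The complex $P$ is graded by weights, and conjugation by $K_\lambda$ acts in weight $\gamma$ by $q^{(\lambda,\gamma)}$.

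Let $Y\in\End(V)\otimes N$ be the matrix corresponding to the identity map of $N$, and put $X=L^+Y\in\End(V)\otimes\widetilde P_1$. Then
$$
dX=L^+-L^-.
$$

\begin{lemma}\label{lem:trivial}
We have $dP_1=I$. The ideal $I$ annihilates $H_*(P)$ on both sides, and $H_*(P)$ is concentrated in weight zero.
\end{lemma}

\begin{proof}
The ideal $J=d\widetilde P_1$ of $U$ is generated by the entries of $L^+-L^-$. Since the two matrices are triangular in opposite directions, $J$ is generated by their off-diagonal blocks and the elements $K_\lambda-K_{-\lambda}$, where $\lambda$ is a weight of $V$. It therefore contains the off-diagonal entries of $(L^+)^{-1}$ as well. The terms $\Theta_{\alpha_i}$ now show that $E_i,F_i\in J$, because $\pi(F_i)$ and $\pi(E_i)$ are nonzero. Hence $U/J=\C[\Lambda/2\Lambda]$, and in parity zero we obtain $dP_1=I$.

The product of a boundary and a cycle, in either order, is a boundary. So $I$ annihilates $H_*(P)$ on both sides. Conjugation by $K_{2\lambda}$ is then the identity on $H_*(P)$ for all $\lambda\in\Lambda$, which forces the weight to be zero.
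\end{proof}

\subsection{Exchange relations}

For $G\in\End(V)\otimes\widetilde P$, let $G_j\in\End(V^{\otimes n})\otimes\widetilde P$ denote $G$ with its matrix part placed in the $j$-th factor.

\begin{lemma}\label{lem:exchange}
For $G=X$ and for $G=L^+$ we have
$$
R\,G_1L^+_2=L^+_1G_2\,R,\qquad R\,L^-_1G_2=G_1L^-_2\,R.
$$
\end{lemma}

\begin{proof}
We suppress $\pi$. Both matrices satisfy $G\Delta(u)=\Delta^{\rm op}(u)G$, by \eqref{eqn:qt} and because $Y$ commutes with $\Delta(u)$. Let $u$ run through the entries of $L^+_2$, with $G$ in the first factor, and then through the entries of $L^-_1$, with $G$ in the second factor. The comultiplication formulas in \eqref{eqn:qt} give
$$
G_1L^+_2\cR_{12}^{-1}=\cR_{12}^{-1}L^+_2G_1,\qquad G_2L^-_1\cR_{12}=\cR_{12}L^-_1G_2.
$$
Since $R=\tau\cR_{12}$, these are the stated relations.
\end{proof}

Put $Z_0=1$ and $Z_n=(L^+_1\cdots L^+_n)^{-1}X_1\cdots X_n\in\End(V^{\otimes n})\otimes\widetilde P_n$. In the next lemma, $\one\otimes Z_n$ and $Z_n\otimes\one$ denote $Z_n$ placed in the last and in the first $n$ factors of $V^{\otimes(n+1)}$.

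\begin{lemma}\label{lem:Z}
The entries of $Z_n$ form a basis of $N^{\otimes n}\subset P_n$, and
\begin{equation}\label{eqn:dZ}
dZ_{n+1}=\sum_{i=1}^{n+1}(-1)^{i-1}\big[a_i^{-1}(\one\otimes Z_n)a_i-b_i^{-1}(L^+_{n+1})^{-1}(Z_n\otimes\one)L^-_{n+1}b_i\big].
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange}, the product $L^+_1\cdots L^+_{n+1}$ commutes with every $R_j$, and
\begin{align*}
X_1\cdots X_{i-1}L^+_iX_{i+1}\cdots X_{n+1}&=a_i^{-1}\,(L^+_1X_2\cdots X_{n+1})\,a_i,\\
X_1\cdots X_{i-1}L^-_iX_{i+1}\cdots X_{n+1}&=b_i^{-1}\,(X_1\cdots X_nL^-_{n+1})\,b_i.
\end{align*}
Equation~\eqref{eqn:dZ} follows from the Leibniz rule. The first identity for $i=n+1$, together with $X_{n+1}=L^+_{n+1}Y_{n+1}$, also gives
$$
Z_{n+1}=a_{n+1}^{-1}(\one\otimes Z_n)a_{n+1}Y_{n+1}.
$$
By induction, the entries of $Z_n$ lie in $N^{\otimes n}$.

Since $L^+$ is invertible, the entries of $X$ generate $\widetilde P_1$ as a left $U$-module. Since $\widetilde P_n=\widetilde P_{n-1}\widetilde P_1$, the entries of $X_1\cdots X_n$ generate $\widetilde P_n=U\otimes N^{\otimes n}$ as a left $U$-module, and so do the entries of $Z_n$. Applying $\epsilon\otimes\one$, we see that the latter span $N^{\otimes n}$. Their number is $(\dim V)^{2n}=\dim N^{\otimes n}$.
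\end{proof}

\subsection{Recovering the Yang-Baxter complex}

Let $\C[\Lambda]$ have the basis $\theta_\lambda$, $\lambda\in\Lambda$. Grade the algebra $A^+\otimes(A^-)^{\rm op}$ by $Q_+$, with $A^+_\beta\otimes A^-_{-\beta'}$ in degree $\beta+\beta'$. Define
$$
\cD=\big(A^+\otimes(A^-)^{\rm op}\big)\rtimes\C[\Lambda],
$$
where conjugation by $\theta_\lambda$ acts in degree $\gamma$ by $q^{(\lambda,\gamma)}$. It is augmented by $(a\otimes b)\theta_\lambda\mapsto\epsilon(a)\epsilon(b)$. The formula
$$
(a\otimes b)\theta_\lambda\cdot p=aK_\lambda\,p\,K_\lambda b
$$
makes $P$ a complex of $\cD$-modules. By Lemma~\ref{lem:trivial}, its homology is a trivial $\cD$-module, since $\theta_\lambda$ acts in weight zero as multiplication by $K_{2\lambda}$.

\begin{proposition}\label{pro:model}
The complex $P$ consists of free $\cD$-modules, and $\xi\mapsto(\one\otimes\xi)(Z_n)$ is an isomorphism of complexes $\Hom_\cD(P,\C)\cong C^*_{\rm YB}(V,V)$.
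\end{proposition}

\begin{proof}
By \eqref{eqn:smash} and $\Delta(A^-)\subset U\otimes A^-$, we have $A^-N^{\otimes n}=N^{\otimes n}A^-$. Hence multiplication identifies $P_n$ with $A^+\otimes A^0\otimes N^{\otimes n}\otimes A^-$. For $x\in N^{\otimes n}$ of weight $\gamma$,
$$
(a\otimes b)\theta_\lambda\cdot x=q^{-(\lambda,\gamma)}aK_{2\lambda}\,x\,b.
$$
Therefore $P_n\cong\cD\otimes N^{\otimes n}$. By Lemma~\ref{lem:Z}, the stated map is bijective in each degree.

Let $\xi:P_n\to\C$ be $\cD$-linear. It vanishes on \eqref{eqn:sandwich} unless $\lambda=\eta=\nu$, and $\xi(K_\eta pK_\eta)=\xi(p)$. Thus $(\one\otimes\xi)((L^+)^{-1}pL^-)=\xi(p)\one$ for all $p\in P_n$. Applying $\xi$ to \eqref{eqn:dZ}, we obtain \eqref{eqn:diff} for $f=(\one\otimes\xi)(Z_n)$.
\end{proof}

\section{Yang-Baxter cohomology in all dimensions}\label{sec:main}

In this section we prove the main theorem. We first express YB cohomology through $H_*(P)$, and then determine $H_*(P)$ from the structure of $P$ as a complex of left $A$-modules.

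\subsection{The contribution of the Cartan subalgebra}

\begin{proposition}\label{pro:cartan}
The graded dual of $H^*_{\rm YB}(V,V)$ is isomorphic to $\Wedge(\C^r)\otimes H_*(P)$, with $\C^r$ in degree $1$. In particular, every $H_n(P)$ is finite dimensional.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:model}, this dual is the homology of $\C\otimes^L_\cD P$.

The bar complex computing $\Tor^\cD_*(\C,\C)$ is graded by $Q_+$, and its part of degree zero is the bar complex of $\C[\Lambda]$. In degree $\gamma\ne0$, conjugation by $\theta_\gamma$ acts by $q^{(\gamma,\gamma)}\ne1$, while it induces the identity on homology. Hence $\Tor^{\C[\Lambda]}_*(\C,\C)\to\Tor^\cD_*(\C,\C)$ is an isomorphism. Since $H_*(P)$ is a trivial $\cD$-module, the natural map
$$
\C\otimes^L_{\C[\Lambda]}P\longrightarrow\C\otimes^L_\cD P
$$
is an isomorphism on the second pages of the hyperhomology spectral sequences. It is therefore a quasi-isomorphism.

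By Lemma~\ref{lem:trivial}, on the left we may replace $P$ by its weight zero subalgebra $P^0$. Let $\lambda_1,\ldots,\lambda_r$ be a basis of $\Lambda$. The left hand side is then the Koszul complex, that is, the iterated mapping cone, of the operators $\theta_{\lambda_j}-1$ on $P^0$. These are multiplications by the elements $K_{2\lambda_j}-1$, which are central in $P^0$. By Lemma~\ref{lem:trivial}, $K_{2\lambda_j}-1=dx_j$ for some $x_j\in P^0_1$. Left multiplication by $x_j$ is thus a $\C[\Lambda]$-linear null-homotopy of $\theta_{\lambda_j}-1$. It follows that the cone of this operator is isomorphic to $P^0\oplus P^0[1]$ as a complex of $\C[\Lambda]$-modules. Repeating this $r$ times gives $\Wedge(\C^r)\otimes P^0$.
\end{proof}

\subsection{The contribution of the intertwiners}

We regard $A\otimes T(N^U)$ as a complex of free left $A$-modules with zero differential.

\begin{lemma}\label{lem:shift}
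There is a map of complexes of left $A$-modules $\iota:A\otimes T(N^U)\to P$ such that $\C\otimes_A\iota$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\bar P=\C\otimes_AP=P/IP$. By \eqref{eqn:smash}, the right $A$-module $\bar P_1$ is $N$ with the action $x\cdot a=S^{-1}(a)\triangleright x$. We have $P_{n+1}=P_1\otimes_AP_n$, and for $x\in P_1$ and $p\in P$,
$$
d(xp)=(dx)p-x\,dp\equiv-x\,dp\pmod{IP}.
$$
Hence $\bar P=\C\oplus(N\otimes_AP)[1]$ as complexes.

Let $N'$ be a nontrivial simple summand of the $U$-module $N$. By Lemma~\ref{lem:center}, applied to the dual of $N'$, some central element of $A$ acts by zero on $\C$ and by a nonzero scalar on the right $A$-module $N'$. So $\Tor^A_*(N',\C)=0$. The complex $P$ is bounded below, is free over $A$, and has trivial homology modules. Therefore $N'\otimes_AP$ is acyclic. It follows that multiplication gives isomorphisms
$$
N^U\otimes H_n(\bar P)\cong H_{n+1}(\bar P)\qquad(n\ge0).
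$$
Thus $H_n(\bar P)$ has a basis formed by the classes of the products $x_1\cdots x_n$, where each $x_j$ runs through a basis of $N^U$.

For $x$ in this basis, $dx\in I=I^2=d(IP_1)$ by Lemmas~\ref{lem:HA} and \ref{lem:trivial}. So there is a cycle $\tilde x\in x+IP_1$. Define $\iota(a\otimes x_1\cdots x_n)=a\tilde x_1\cdots\tilde x_n$. This is a chain map. The elements of $N^U$ commute with $A$ by \eqref{eqn:smash}, so $\tilde x_1\cdots\tilde x_n\equiv x_1\cdots x_n$ modulo $IP$. The lemma follows.
\end{proof}

\subsection{The contribution of the exponents}

Choose a resolution $\cF\to\C$ by free left $A$-modules. Let $\cE=\End_A(\cF)$ be its differential graded algebra of endomorphisms, so that $H^*(\cE)=H^*(A)$. Then $\cF$ is a left $\cE$-module, and its linear dual $\cF^*$ is a right $\cE$-module. We use cohomological degrees in this subsection, and put
$$
\cB=\cF^*\otimes^L_\cE\cF.
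$$
For a left differential graded $\cE$-module $M$, the filtration of the bar construction by length gives the Eilenberg-Moore spectral sequence
\begin{equation}\label{eqn:EM}
\Tor^{H^*(A)}_p(\C,H^*(M))\ \Longrightarrow\ H^*(\cF^*\otimes^L_\cE M),
\end{equation}
in which a class of internal degree $k$ in $\Tor_p$ has total degree $k-p$. Suppose that $H^*(M)$ lies in degrees at least $m$. Since $H^1(A)=0$, the term $\Tor_p$ lies in total degrees at least $m+p$. So each total degree receives finitely many contributions, and the abutment lies in degrees at least $m$.

\begin{lemma}\label{lem:exterior}
The algebra $H^*(A)$ is an exterior algebra on finitely many generators of odd degree.
\end{lemma}

\begin{proposition}\label{pro:B}
We have $\sum_n\dim H^n(\cB)\,t^n=\prod_{i=1}^r(1-t^{2m_i})^{-1}$.
\end{proposition}

For transcendental $q$, both statements follow from \cite{Dru}, Lemma~\ref{lem:HA} and \eqref{eqn:EM}. Proofs for every $q$ that is not a root of unity are given in Appendices~\ref{app:A} and \ref{app:B}.

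\begin{lemma}\label{lem:EM}
Let $M$ be a chain complex of free left $A$-modules in nonnegative homological degrees, such that every $H_n(M)$ is trivial and finite dimensional. Then composition of maps gives a quasi-isomorphism
$$
\cF^*\otimes^L_\cE\Hom_A(M,\cF)\longrightarrow M^*.
$$
\end{lemma}

\begin{proof}
The map is a natural transformation between exact functors on the derived category of bounded below chain complexes. It is a quasi-isomorphism for $M=\cF$. By induction on $\dim H_*(M)$, it is one whenever the total homology is trivial and finite dimensional. In general, consider the truncation triangle $M_{\ge m}\to M\to M_{<m}$, whose outer terms carry the homology of $M$ in the indicated degrees. The assertion holds for $M_{<m}$. For $M_{\ge m}$, both sides have cohomology in degrees at least $m$, by the observation following \eqref{eqn:EM}. Hence the map for $M$ is an isomorphism on cohomology in degrees less than $m$, and $m$ is arbitrary.
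\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\fg$ be a complex simple Lie algebra with rank $r$ and exponents $m_1,\ldots,m_r$, and suppose that $q\in\C^\times$ is not a root of unity. Let $V$ be a nontrivial finite dimensional type 1 module of $U_q(\fg)$, and let $e=\dim\End_{U_q(\fg)}(V)$. Then the YB cohomology of the R-matrix of $V$ satisfies
$$
\sum_{n\ge0}\dim H^n_{\rm YB}(V,V)\,t^n=\frac{(1+t)^r}{(1-et)\prod_{i=1}^r(1-t^{2m_i})}.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:shift}, the map
$$
\iota^*:\Hom_A(P,\cF)\longrightarrow\Hom_A(A\otimes T(N^U),\cF)
$$
is a quasi-isomorphism of left $\cE$-modules. Its target is quasi-isomorphic to the direct sum, over $n\geq 0$, of $e^n$ copies of $\cF$ shifted to cohomological degree $n$. By Lemma~\ref{lem:trivial} and Proposition~\ref{pro:cartan}, Lemma~\ref{lem:EM} applies to $M=P$. Hence $P^*$ is quasi-isomorphic to the corresponding direct sum of shifted copies of $\cB$. By Proposition~\ref{pro:B},
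$$
\sum_n\dim H_n(P)\,t^n=\frac{1}{1-et}\prod_{i=1}^r\frac1{1-t^{2m_i}}.
$$
Proposition~\ref{pro:cartan} supplies the remaining factor $(1+t)^r$.
\end{proof}

\begin{example}
For $\fg=\mathfrak{sl}_2$ and a simple module $V$ of any dimension at least $2$, the series is $(1-t)^{-2}$. Thus $\dim H^n_{\rm YB}(V,V)=n+1$ for the R-matrices of all colored Jones polynomials. For every nontrivial simple module of $U_q(\mathfrak{sl}_3)$, the groups in dimensions $1,2,3,4$ have dimensions $3,5,7,10$.
\end{example}

\begin{remark}
Let $G$ be the simply connected compact group of type $\fg$, with maximal torus $T$. Since $\Omega(G/T)\simeq T\times\Omega G$, the series in Theorem~\ref{thm:main} is also the rational Poincar\'e series of the based loop space of $G/T\times\bigvee_eS^2$. We claim only this equality of Betti numbers, and do not study products.
\end{remark}

\section{Deformations of quantum R-matrices}\label{sec:deform}

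In this section we exhibit the cohomology classes in dimensions $1$ and $2$, and use them to describe all solutions of the YBE near $R$.

\subsection{Infinitesimal deformations}

Let $\fe=\End_U(V)$, and let $h\in\fh$ act on $V_\lambda$ by $\lambda(h)$. Since every $\pi(E_i)$ is nonzero, the sum
$$
\fa=\fh\oplus\fe\subset\End(V)
$$
is direct. We regard $\Wedge^2\fa$ and $S^2\fa$ as the antisymmetric and symmetric tensors in $\fa\otimes\fa$. Let $\Omega\in S^2\fh$ be the tensor that acts on $V_\lambda\otimes V_\nu$ by $(\lambda,\nu)$. There are three evident kinds of $2$-cocycles.

First, $q$ can be varied. Decompose $V$ into simple modules, and choose in each a weight basis coming from the integral form \cite{Lus}. The matrices of $E_i$, $F_i$ and $R$ then have entries that are rational functions of $v$ over $\mathbb Q$, regular at the given value. Replacing $v$ by $v\exp(z/\ell)$ for small $z$, we obtain modules $V(z)$ with the same weight spaces and the same decomposition. Their R-matrices $R(z)$ correspond to the parameter $q\exp(z)$. The derivative $\dot R$ at $z=0$ is a $2$-cocycle.

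Second, $Rs$ is a $2$-cocycle for $s\in\fe\otimes\fe$, because every $s_{ij}$ commutes with every $\cR_{kl}$ on $V^{\otimes3}$.

Third, $[\omega,R]$ is a $2$-cocycle for $\omega\in\fa\otimes\fa$. Indeed, put $\omega^{[n]}=\sum_{i<j}\omega_{ij}\in\End(V^{\otimes n})$. Since $a\otimes\one+\one\otimes a$ commutes with $R$ for $a\in\fa$,
\begin{equation}\label{eqn:twist}
\omega^{[n]}-\omega_{k,k+1}\quad\text{commutes with }R_k.
\end{equation}
Hence conjugation by $\one+\hbar\omega^{[3]}$ takes the YBE for $R$ to the YBE for $R+\hbar[\omega,R]$, modulo $\hbar^2$.

\begin{definition}
For $\phi\in\End(V\otimes V)$, let $\sigma(\phi)$ be the operator that acts on each $V_\lambda\otimes V_\nu$ as $q^{-(\lambda,\nu)}$ times the block of $\tau\phi$ from $V_\lambda\otimes V_\nu$ to itself.
\end{definition}

\begin{theorem}\label{thm:H2}
We have $H^1_{\rm YB}(V,V)=\fa$, and $\sigma$ induces an isomorphism
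$$
H^2_{\rm YB}(V,V)\cong\Wedge^2\fa\oplus S^2\fe\oplus\C\Omega.
$$
Every $2$-cocycle is cohomologous to exactly one cocycle
\begin{equation}\label{eqn:normal}
[\omega,R]+Rs+c\dot R,\qquad\omega\in\Wedge^2\fa,\quad s\in S^2\fe,\quad c\in\C.
\end{equation}
\end{theorem}

\begin{proof}
Exactly one exponent of $\fg$ equals $1$. So Theorem~\ref{thm:main} gives $\dim H^1_{\rm YB}(V,V)=r+e$ and
$$
\dim H^2_{\rm YB}(V,V)=\binom r2+re+e^2+1=\binom{r+e}2+\binom{e+1}2+1.
$$
The first claim follows, since $\fa$ consists of $1$-cocycles.

Let $f\in\End(V)$ be a weight vector. We have $\tau\delta^1_{\rm YB}(f)=[\cR,f\otimes\one+\one\otimes f]$. If the weight of $f$ is nonzero, this operator has no diagonal blocks. If it is zero, the diagonal blocks vanish because those of $\cR$ are scalars. Hence $\sigma$ vanishes on coboundaries. Its value on \eqref{eqn:normal} is $-2\omega+s+c\Omega$, which determines $(\omega,s,c)$. Thus these triples inject into $H^2_{\rm YB}(V,V)$, and they exhaust it by the dimension count.
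\end{proof}

\subsection{Rigidity}

Let ${\rm YB}(V)$ be the closed subscheme of $GL(V\otimes V)$ defined by the YBE. It depends only on the vector space $V$, and its Zariski tangent space at $R$ is $Z^2_{\rm YB}(V,V)$.

\begin{theorem}\label{thm:rigid}
Suppose that the simple summands of $V$ are pairwise nonisomorphic. Then ${\rm YB}(V)$ is smooth at $R$. Every YB operator sufficiently close to $R$ has the form
\begin{equation}\label{eqn:family}
(g\otimes g)\,\exp(\omega)\,R(z)\exp(s)\,\exp(-\omega)\,(g\otimes g)^{-1}
\end{equation}
with $g\in GL(V)$, $\omega\in\Wedge^2\fa$, $s\in S^2\fe$ and $z\in\C$. Every formal deformation of $R$ over $\C[[\hbar]]$ also has this form, with $(g,\omega,s,z)\equiv(\one,0,0,0)$ modulo $\hbar$.
\end{theorem}

\begin{proof}
By the hypothesis, $\fe$ is spanned by the projections onto the simple summands, and the elements of $\fa$ commute with each other. The operator $R'=R(z)\exp(s)$ is obtained by rescaling $R(z)$ on each product of two summands, so it satisfies the YBE. Statement~\eqref{eqn:twist} holds for $R'$ as well. Therefore
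\begin{equation}\label{eqn:conj}
\exp(\omega^{[n]})\,R'_k\,\exp(-\omega^{[n]})=\big(\exp(\omega)R'\exp(-\omega)\big)_k,
\end{equation}
and \eqref{eqn:family} is a YB operator.

Thus \eqref{eqn:family} defines a holomorphic map $\Phi$ from a neighborhood of $(\one,0,0,0)$ to ${\rm YB}(V)$. The image of its differential contains the coboundaries and the cocycles \eqref{eqn:normal}. By Theorem~\ref{thm:H2}, this image is the whole Zariski tangent space. Hence ${\rm YB}(V)$ contains a submanifold through $R$ of the same dimension as its Zariski tangent space. So it is smooth at $R$, and $\Phi$ is a submersion there. A submersion has a local holomorphic section, which lifts both nearby points and formal arcs.
\end{proof}

\begin{corollary}\label{cor:braid}
Let $V$ be a nontrivial simple module. The operators \eqref{eqn:family} are Zariski dense in an irreducible component of ${\rm YB}(V)$ of dimension $(\dim V)^2+\binom r2+1$. For every nearby or formal deformation of $R$, there are $z$ and a scalar $c$ such that, for all $n$, its representation of the braid group on $V^{\otimes n}$ is isomorphic to that of $cR(z)$.
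\end{corollary}

\begin{proof}
A smooth point lies on a single component, in which each of its neighborhoods is Zariski dense. Here $e=1$, and the dimension is $(\dim V)^2-\dim H^1_{\rm YB}(V,V)+\dim H^2_{\rm YB}(V,V)$. The operator $\exp(s)$ is a scalar, and by \eqref{eqn:conj} the required isomorphism is $g^{\otimes n}\exp(\omega^{[n]})$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:rigid} every infinitesimal deformation is integrable, although $H^3_{\rm YB}(V,V)$ is never zero. The hypothesis on multiplicities has a concrete reason. If $V=V'\otimes\C^m$, then the R-matrix of $V'$ can be tensored with any deformation of the transposition of $\C^m$. Theorems~\ref{thm:main} and \ref{thm:H2} cover such modules, but we do not classify their higher order deformations. Roots of unity are not treated in this paper. For $v=1$ the differential vanishes, and the formula of Theorem~\ref{thm:main} fails.
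\end{remark}

\section{Yang-Baxter Hochschild cohomology of module algebras}\label{sec:YBH}

In this section $V$ carries in addition an associative $U$-linear multiplication $\mu$. In terms of $\cR$, acting on $V\otimes V$, the YI and IY conditions read
\begin{equation}\label{eqn:YI}
(\mu\otimes\one)\cR_{13}\cR_{23}=\cR(\mu\otimes\one),\qquad(\one\otimes\mu)\cR_{13}\cR_{12}=\cR(\one\otimes\mu).
\end{equation}
They hold by \eqref{eqn:qt}, so $(V,\mu,R)$ is a braided algebra.

Let $\Der_U(V)\subset\fe$ be the space of $U$-linear derivations. Since $\fh$ acts by derivations, the derivations in $\fa$ form the space $\fd=\fh\oplus\Der_U(V)$. Let $H^2_{{\rm H},U}(V,V)$ be the space of $U$-linear Hochschild $2$-cocycles modulo $\delta^1_{\rm H}(\fe)$.

\begin{definition}
We say that $\mu$ \emph{deforms with} $q$ if there is a multiplication $\mu+\hbar\psi$ on $V(\hbar)$ that is, modulo $\hbar^2$, associative and linear over the quantum group with parameter $q\exp(\hbar)$.
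\end{definition}

\begin{lemma}\label{lem:linear}
A linear map $V\otimes V\to V$ satisfies both equations \eqref{eqn:YI} if and only if it is $U$-linear. The same holds for $V(\hbar)$ over $\C[\hbar]/(\hbar^2)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:qt}, the two equations say that the map intertwines the actions of the entries of $(L^+)^{-1}$ and of $L^-$, respectively. These entries include $K_\lambda$ for every weight $\lambda$ of $V$. For each $i$ they also include unit multiples of some $K_\lambda E_i$ and some $K_\nu F_i$. Together with the inverses of the $K_\lambda$, these elements generate $U$.
\end{proof}

\begin{theorem}\label{thm:YBH}
We have $H^1_{\rm YBH}(V,V)=\fd$, and there is an exact sequence
$$
0\to H^2_{{\rm H},U}(V,V)\to H^2_{\rm YBH}(V,V)\xrightarrow{\ \sigma\ }\Wedge^2\fd\oplus S^2\Der_U(V)\oplus\Xi\to0,
$$
where $\Xi=\C\Omega$ if $\mu$ deforms with $q$, and $\Xi=0$ otherwise. If $q$ is transcendental, then $\mu$ always deforms with $q$.
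\end{theorem}

\begin{proof}
The first claim follows from $H^1_{\rm YB}(V,V)=\fa$. Define $\sigma(\phi,\psi)=\sigma(\phi)$.

By Theorem~\ref{thm:H2}, a class in the kernel of $\sigma$ has a representative $(0,\psi)$. By Lemma~\ref{lem:linear}, such a pair is a cocycle exactly when $\psi$ is a $U$-linear Hochschild cocycle. It is a coboundary exactly when $\psi\in\delta^1_{\rm H}(\fa)=\delta^1_{\rm H}(\fe)$. This identifies the kernel.

Next let $(\phi,\psi)$ be any cocycle, and put $x=\sigma(\phi)\in\fa\otimes\fa$. After subtracting a coboundary, we may assume that $\phi$ has the form \eqref{eqn:normal}. Then $\tau\phi$, like $\cR$, preserves the total weight, and changes the weight of the second factor only by elements of $-Q_+$. In the linearization of the first equation of \eqref{eqn:YI}, keep the components that preserve both the total weight and the weight of the last factor. This replaces $\cR$ by $\kappa$, $\tau\phi$ by $\kappa x$, and $\psi$ by its weight zero part $\psi_0$. The terms with $\psi_0$ cancel, since $(\psi_0\otimes\one)\kappa_{13}\kappa_{23}=\kappa(\psi_0\otimes\one)$. What remains is
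$$
(\mu\otimes\one)(x_{13}+x_{23})=x(\mu\otimes\one).
$$
Hence $x\in\fd\otimes\fa$. The second equation gives $x\in\fa\otimes\fd$ in the same way. So $x\in\fd\otimes\fd$, and Theorem~\ref{thm:H2} shows that
$$
x\in\Wedge^2\fd\oplus S^2\Der_U(V)\oplus\C\Omega.
$$

For $\omega\in\Wedge^2\fd$, transport the structure maps by $\one+\hbar\omega^{[n]}$ on each $V^{\otimes n}$. By \eqref{eqn:twist} and the derivation property, this replaces $R$ by $R+\hbar[\omega,R]$ and $\mu$ by $\mu-\hbar\mu\omega$ in every position. Thus $([\omega,R],-\mu\omega)$ is a cocycle. For $s\in S^2\Der_U(V)$, the pair $(Rs,0)$ is a cocycle, because the $s_{ij}$ commute with the $\cR_{kl}$ and both factors of $s$ are derivations. So the image of $\sigma$ contains the first two summands. It contains $\Omega$ if and only if there is a cocycle $(\dot R,\psi)$. By Lemma~\ref{lem:linear}, this means that $\mu$ deforms with $q$.

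Finally, if $q$ is transcendental, the field $\C$ has a derivation $D$ with $D(v)=v/\ell$. Apply $D$ to the matrix entries in the axioms of a braided algebra, using the basis chosen in Section~\ref{sec:deform}. This shows that $(D(R),D(\mu))=(\dot R,D(\mu))$ is a cocycle.
\end{proof}

\begin{example}
Let $W$ be a nontrivial simple module, and let $V=\End(W)$ with the adjoint action. The quantum dimension of $W$ is nonzero, so $V$ has a $U$-invariant separability element. The usual contraction of the Hochschild complex is then $U$-linear. Hence $H^2_{{\rm H},U}(V,V)=0$, and every $U$-linear derivation is the commutator with an invariant element, which is a scalar. The family $\End(W(z))$ shows that $\mu$ deforms with $q$. Therefore
$$
H^2_{\rm YBH}(V,V)\cong\Wedge^2\fh\oplus\C\Omega
$$
has dimension $\binom r2+1$ for every $W$. In contrast, $\dim H^2_{\rm YB}(V,V)>e^2$ is unbounded as $W$ varies.
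\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:exterior}}\label{app:A}

By \cite[Section~10.1]{DP}, finitely many passages to associated graded algebras turn $U$ into an algebra of $q$-commuting polynomial and Laurent polynomial variables. Hence $U$ is Noetherian and has finite global dimension. So $H^*(A)\cong H^*(U)$ is finite dimensional. It is graded commutative, being the cohomology of a Hopf algebra.

We use Hopf's theorem \cite[Theorem~3C.4]{Hat} in the following form. Let $H$ be a finite dimensional connected graded commutative algebra in characteristic zero. If there is a graded algebra map $H\to H\otimes H$ whose compositions with the two projections to $H$ are the identity, then $H$ is an exterior algebra on generators of odd degree. We construct such a map from a resolution of $\C$ by bimodules.

Let $\cC$ be the category of right $A$-modules $M$ with an action $\triangleright$ of $U$, such that $M$ is a direct sum of weight spaces with weights in $\Lambda$, and $u\triangleright(ya)=(u^{(1)}\triangleright y)\ad(u^{(2)})(a)$. The formula
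$$
ay=(a^{(1)}\triangleright y)a^{(2)}
$$
makes each object an $A$-bimodule, with $u\triangleright(ay)=\ad(u^{(1)})(a)(u^{(2)}\triangleright y)$. Let $M_f$ be the sum of the finite dimensional $U$-submodules of $M$. It is completely reducible. If $W$ is a direct sum of finite dimensional modules with weights in $\Lambda$, then $W\otimes A$ is an object of $\cC$, and $\Hom_\cC(W\otimes A,M)=\Hom_U(W,M_f)$. As in \eqref{eqn:smash}, $W\otimes A$ is free on $W$ both as a left and as a right $A$-module.

We claim that every subobject $M\subset W\otimes A$ satisfies $M=M_fA$. The argument goes back to Joseph and Letzter \cite{JL}. The subspace $A_f$ is a subalgebra. For dominant $\lambda\in\Lambda$, consider the matrix $(L^+)^{-1}L^-$ of the simple module with highest weight $\lambda$. Its entries span a finite dimensional submodule of $A$, and its diagonal entry at the highest weight is $K_{2\lambda}$ by \eqref{eqn:sandwich}. So $K_{2\lambda}\in A_f$. If $\lambda$ is also regular, then $\ad(E_i)K_{2\lambda}$ and $\ad(F_i)K_{2\lambda}$ are nonzero multiples of $\bar E_iK_{2\lambda}$ and $F_iK_{2\lambda}$. Consequently, for every $a\in A$ we have $aK_{2\lambda}\in A_f$ once $\lambda$ is sufficiently dominant. Hence every $y\in M$ satisfies $yK_{2\lambda}\in M_f$ for some $\lambda$, which proves the claim.

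Start with the augmentation $G_0=A\to G_{-1}=\C$, and define inductively
$$
W_{n+1}=\big(\ker(G_n\to G_{n-1})\big)_f,\qquad G_{n+1}=W_{n+1}\otimes A.
$$
By the claim, $G\to\C$ is a resolution. By construction, $G_f\to\C$ is also a resolution. By complete reducibility, $G\to\C$ therefore stays exact under every functor $\Hom_\cC(G_n,-)$. The comparison theorem for resolutions gives
$$
H:=H^*(\End_\cC(G))\cong H^*(\Hom_\cC(G,\C)).
$$
Morphisms in $\cC$ are bimodule maps. So we obtain an algebra map
$$
j:H\longrightarrow\Ext^*_{A\otimes A^{\rm op}}(\C,\C)\cong H^*(A)\otimes H^*(A^{\rm op}),
$$
and the two projections correspond to forgetting one of the two actions.

The composition $H\to H^*(A)$ is induced by the inclusion
\begin{equation}\label{eqn:incl}
\Hom_\cC(G,\C)=\Hom_U(\C\otimes_AG,\C)\subset(\C\otimes_AG)^*.
\end{equation}
The complex $\C\otimes_AG$ consists of the completely reducible $U$-modules $W_n$, where $W_0=\C$, and $a\in A$ acts on it from the right by $S^{-1}(a)\triangleright$. Right multiplication by $a$ on the free left resolution $G$ lifts the scalar $\epsilon(a)$, so it is homotopic to this scalar. Taking $a=\bar E_i$ and $a=F_i$, we see that the homology of $\C\otimes_AG$ is a trivial $U$-module. Thus the nontrivial isotypic components of this complex are acyclic, and \eqref{eqn:incl} is a quasi-isomorphism. The same argument applies to $G\otimes_A\C$, on which $a$ acts from the left by $a\,\triangleright$. It shows that $H\to H^*(A^{\rm op})$ is an isomorphism as well.

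Identifying $H^*(A)$ and $H^*(A^{\rm op})$ with $H$ through these two isomorphisms, we see that $j$ satisfies the hypothesis of Hopf's theorem. \qed

\section{Proof of Proposition~\ref{pro:B}}\label{app:B}

Suppose that $H^*(A)$ is an exterior algebra on generators of degrees $2k_i+1$, $k_i\geq1$. Then $\Tor^{H^*(A)}(\C,\C)$ has Poincar\'e series $\prod_i(1-t^{2k_i})^{-1}$ in the total degree. It is concentrated in even degrees, so \eqref{eqn:EM} degenerates for $M=\cF$, and $H^*(\cB)$ has the same series. In particular, $\cB$ has only even cohomology, by Lemmas~\ref{lem:HA} and \ref{lem:exterior}.

Let $\mathbf v$ be an indeterminate and $\mathbf q=\mathbf v^\ell$. Drupieski's theorem \cite{Dru} states that the cohomology ring of $U_{\mathbf q}(\fg)$ over $\C(\mathbf q)$ is an exterior algebra on generators of the same degrees as those of $H^*(\fg)$, namely $2m_1+1,\ldots,2m_r+1$. The proof of Lemma~\ref{lem:HA} is valid over $\C(\mathbf v)$. So the proposition holds over that field, and it remains to compare the two sets of Betti numbers.

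Let $\cO$ be the localization of $\C[\mathbf v]$ at $\mathbf v-v$. It is a discrete valuation ring in which every $\mathbf v^n-1$, $n\ne0$, is invertible. Define $U_\cO$ and $A_\cO$ as in Section~\ref{sec:prelim}. The Poincar\'e-Birkhoff-Witt basis and the filtrations of \cite[Sections~9 and 10]{DP} are defined over $\cO$. Hence both algebras are free over $\cO$, and $U_\cO$ is Noetherian. So is $A_\cO$, since it is the degree zero part of a grading of $U_\cO$. Choose a resolution $\cF_\cO\to\cO$ by finitely generated free $A_\cO$-modules, and put $\cE_\cO=\End_{A_\cO}(\cF_\cO)$.

Let $\mathbb K$ be either the residue field $\C$ or the fraction field $\C(\mathbf v)$. The complex $\cE_\cO$ is flat over $\cO$, and it is quasi-isomorphic to $\Hom_{A_\cO}(\cF_\cO,\cO)$, which consists of finitely generated free $\cO$-modules and commutes with base change. Therefore every $H^n(\cE_\cO)$ is finitely generated, and $\cE_\cO\otimes\mathbb K\to\cE_{\mathbb K}$ is a quasi-isomorphism. Since $H^1(A)=0$, the universal coefficient theorem shows that $H^1(\cE_\cO)=0$ and that $H^2(\cE_\cO)$ is torsion free. Also $H^0(\cE_\cO)=\cO$. So the flat complex $\bar\cE=\cE_\cO/\cO\one$ is quasi-isomorphic to a complex of finitely generated free $\cO$-modules in degrees at least $2$.

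Consider the normalized bar construction
$$
\cB_\cO=\bigoplus_{p\ge0}\cF_\cO^*\otimes_\cO\bar\cE[1]^{\otimes p}\otimes_\cO\cF_\cO.
$$
It is flat over $\cO$, and $\cB_\cO\otimes\mathbb K$ is quasi-isomorphic to $\cB_{\mathbb K}$. The $p$-th quotient of its filtration by length has cohomology that is finitely generated in each degree, and zero in degrees less than $p$. Hence every $H^n(\cB_\cO)$ is finitely generated. In the exact sequence
$$
0\to H^n(\cB_\cO)\otimes\C\to H^n(\cB)\to\Tor_1^\cO(H^{n+1}(\cB_\cO),\C)\to0,
$$
the middle term vanishes for odd $n$. Thus $H^n(\cB_\cO)$ is zero for odd $n$, and free for even $n$. It follows that $\cB$ and $\cB_{\C(\mathbf v)}$ have the same Betti numbers. \qed

\end{document}
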